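\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts}

\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\veq}{\doteqdot}
\newcommand{\hf}{h_f}
\newcommand{\hg}{h_g}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{A Short Existence Proof for Wave-Like Solutions of One-Dimensional Spatially Coupled Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kudekar, Richardson and Urbanke proved that a spatially coupled system with a scalar state has a traveling wave whenever its two EXIT functions satisfy an area condition. The signed area between the two curves fixes the direction of the wave and bounds its speed from below. We give a short, self-contained proof of this theorem in its full generality. The EXIT functions may jump and may cross infinitely often, the kernel may have unbounded support, and the recursion is solved at every point.

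The proof does not approximate the EXIT functions or the kernel. Following an idea of Yagisita, we instead compress the spatial axis slightly in each update. The compressed system has a fixed point by monotonicity alone, and one inequality for the potential shows that these fixed points yield the desired wave as the compression is removed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Spatial coupling goes back to the convolutional low-density parity-check codes of Felstr\"om and Zigangirov \cite{FeZ99}. Copies of a graphical model are placed along a line, and each copy interacts with its neighbors. Iterative decoding of such a chain can succeed up to the optimal threshold of a single copy \cite{KRU11,KRU13}. This effect, called threshold saturation, is produced by a decoding front that starts at the boundary and runs through the chain.

For systems with a scalar state, Kudekar, Richardson and Urbanke \cite{KRU15} made this picture rigorous. Their main result \cite[Theorem~1]{KRU15} constructs the front as an exact traveling wave of the continuum system, and from it they derive threshold saturation for a wide range of models. Our purpose is to give a simpler proof of that theorem.

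The $(3,6)$-regular ensemble on the binary erasure channel shows what the theorem says. Once the erasure probability exceeds about $0.4294$, the two EXIT curves meet three times and enclose two regions. Let $A$ be the area of the region next to the origin minus the area of the other one. The theorem provides a wave that joins the two outer meeting points and travels in the direction given by the sign of $A$. The decoded region grows as long as $A>0$, which is the case up to an erasure probability of about $0.4881$.

The original proof takes up Section~V and three appendices of \cite{KRU15}. It first treats piecewise constant EXIT functions and strictly positive Lipschitz kernels, by continuation along two systems of differential equations that are controlled with Perron--Frobenius theory. Three approximation steps then remove these restrictions. The outcome solves the equations only up to the choice of values at jumps, and a fourth approximation is designed to recover the prescribed values. Each time the EXIT functions are changed, the area condition has to be verified again. The proof below replaces all of this by one monotone fixed point and one limit.

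Several other methods bear on the problem. The potential function arguments of \cite{DJM13,YJNP14} prove threshold saturation without constructing a wave, and the velocity formula of \cite{EM17} takes the wave as an ansatz. El-Khatib, Macris, Richardson and Urbanke \cite{EMRU19} obtain stationary profiles by rearrangement and the direct method of the calculus of variations. They work with $A=0$ and with kernels that have a finite first moment.

Closest in method is the work of Yagisita \cite{Yag09} on bistable order-preserving recursions, which was extended by Fang and Zhao \cite{FZ15}. Yagisita breaks translation invariance by rescaling space, traps a fixed point between barriers, and lets the scale factor tend to one. We borrow this plan. The theorems of \cite{Yag09,FZ15} do not apply here, because they require a continuous evolution and, in the scalar case, a single intermediate equilibrium. They also assume an inequality between the speeds of partial fronts, which is what keeps the limit from breaking into pieces.

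Our starting point is the observation that the rescaling fits the potential of \cite{KRU15}: on each side of the origin it introduces an error of favorable sign. This gives an upper bound on the potential along the rescaled fixed point, with no error term (Lemma~\ref{lem:bound}), and the bound prevents the break-up. Since Tarski's theorem needs no continuity, all the approximate waves use the given EXIT functions, which makes it easy to recover the values at jumps. The description of profiles by their inverses, the cancellation behind Lemmas~\ref{lem:bound} and~\ref{lem:speed}, and the idea in Lemma~\ref{lem:exact} of following flat intervals to the right all come from \cite{KRU15}. No result of the papers above is used.

Section~\ref{sec:main} describes the system and states the theorem. Section~\ref{sec:proof} contains the proof.

\section{Traveling Waves in One-Dimensional Systems}\label{sec:main}

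We mostly keep the notation of \cite{KRU15}. The component system is given by two non-decreasing \emph{EXIT functions} $\hf,\hg:[0,1]\to[0,1]$. For such a function $h$ we set $h(0-)=0$ and $h(1+)=1$, and we write
\[
v\veq h(u)\quad\text{if}\quad h(u-)\le v\le h(u+).
\]
The inverse $h^{-1}(v)$ is any $u$ with $v\veq h(u)$. It is unique for all but countably many $v$.

A \emph{profile} is a non-decreasing function $f:\reals\to[0,1]$. It is \emph{interpolating} if $f(-\infty)=0$ and $f(+\infty)=1$.

\begin{definition}[Regular Averaging Kernel]
A regular averaging kernel is an even function $\omega\ge0$ of bounded variation with $\int\omega=1$ that, for some $W\in(0,\infty]$, is positive on $(-W,W)$ and zero outside $[-W,W]$. We put $\Omega(x)=\int_{-\infty}^x\omega$, and $f^\omega$ denotes the convolution of $f$ with $\omega$.
\end{definition}

The coupled system evolves according to
\begin{equation}\label{eqn:DE}
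g^t(x)=\hg\bigl((f^t)^\omega(x)\bigr),\qquad f^{t+1}(x)=\hf\bigl((g^t)^\omega(x)\bigr).
\end{equation}

\begin{definition}[Crossing Points and Potential]
A point $(u,v)\in[0,1]^2$ is a \emph{crossing point} if $v\veq\hf(u)$ and $u\veq\hg(v)$. The crossing points $(0,0)$ and $(1,1)$ are called \emph{trivial}. The \emph{potential} and the \emph{total gap} are
\[
\phi(u,v)=\int_0^u\hg^{-1}+\int_0^v\hf^{-1}-uv,\qquad A=\phi(1,1).
\]
We write $A^+=\max\{0,A\}$.
\end{definition}

\begin{definition}[Strictly Positive Gap Condition]
This condition holds if there is a non-trivial crossing point, and $\phi>A^+$ at every non-trivial crossing point.
\end{definition}

\begin{theorem}[Existence of Waves {\cite[Theorem~1]{KRU15}}]\label{thm:main}
Let $\omega$ be a regular averaging kernel, and suppose that the strictly positive gap condition holds for $(\hf,\hg)$. There are interpolating profiles $\cF,\cG$ and a real number $s$ with
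\[
\sgn s=\sgn A,\qquad |s|\ge |A|/\|\omega\|_\infty,
\]
for which $f^t(x)=\cF(x-st)$ and $g^t(x)=\cG(x-st)$ satisfy \eqref{eqn:DE} for all $x\in\reals$ and all $t=0,1,\dots$
\end{theorem}

\emph{Discussion:} If the shift $s=2c$ is shared equally between the two updates, a wave becomes a pair of profiles with
\begin{equation}\label{eqn:wave}
F(x)=\hf\bigl(G^\omega(x+c)\bigr),\qquad G(x)=\hg\bigl(F^\omega(x+c)\bigr).
\end{equation}
The number $c$ is unknown. We eliminate it by passing, for a small $\eta>0$, to the \emph{compressed system}
\begin{equation}\label{eqn:comp}
f(x)=\hf\bigl(g^\omega(x+\eta x)\bigr),\qquad g(x)=\hg\bigl(f^\omega(x+\eta x)\bigr).
\end{equation}
Near $x=c/\eta$ this looks like \eqref{eqn:wave}. Every speed is thus available somewhere on the line, and the position of the front selects one.

\begin{example}[Step Functions]
Let $\hf(u)=\hg(u)=\mathbf 1_{\{u\ge a\}}$ with $0<a<1$, and define $c$ by $\Omega(c)=a$. Then $f(x)=g(x)=\mathbf 1_{\{x\ge c/\eta\}}$ solves \eqref{eqn:comp}. Moving the step to the origin gives a solution of \eqref{eqn:wave}, and $A=2a-1=\Omega(c)-\Omega(-c)$. \hfill$\Box$
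\end{example}

\section{Analysis and Proofs}\label{sec:proof}

\subsection{Outline}

The hypotheses of Theorem~\ref{thm:main} are assumed throughout. In Section~\ref{sec:gap} we extract barriers from the gap condition. In Section~\ref{sec:comp} we use them to solve \eqref{eqn:comp}, and we bound the potential along the solution. Section~\ref{sec:limit} lets $\eta\to0$, Section~\ref{sec:speed} treats the speed, and Section~\ref{sec:exact} shows that the limit takes the correct values at jumps.

We use two classical theorems. \emph{Tarski's theorem} \cite{Tar55} says that an order-preserving map of a complete lattice into itself has a fixed point. \emph{Helly's selection theorem} says that every sequence of profiles has a subsequence converging at every point.

\subsection{Notation and Elementary Facts}

\subsubsection{Minimizers}
The relation $v\veq h(u)$ is preserved under limits of $(u,v)$. Since $\partial_v\phi=\hf^{-1}(v)-u$ and $\partial_u\phi=\hg^{-1}(u)-v$ almost everywhere, the continuous function $\phi$ is convex in each variable, and
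\begin{equation}\label{eqn:min}
\begin{aligned}
v\text{ minimizes }\phi(u,\cdot)&\iff v\veq\hf(u),\\
u\text{ minimizes }\phi(\cdot,v)&\iff u\veq\hg(v).
\end{aligned}
\end{equation}
In particular, every local minimizer of $\phi$ on $[0,1]^2$ is a crossing point.

\subsubsection{Symmetries}
We may \emph{exchange} $(f,\hf,v)$ with $(g,\hg,u)$, and we use the exchanged form of each statement without comment. We may also \emph{reflect}, replacing EXIT functions by $\bar h(u)=1-h(1-u)$ and profiles by $\bar f(x)=1-f(-x)$. Reflection preserves \eqref{eqn:DE} and \eqref{eqn:comp} and reverses the direction of a wave. The reflected potential is
\[
\bar\phi(u,v)=\phi(1-u,1-v)-A,
\]
so $\bar A=-A$ and the gap condition is preserved.

\subsubsection{Smoothing}
We have $\Omega(z)+\Omega(-z)=1$. For a profile $g$, the profile $g^\omega$ is Lipschitz with constant $\|\omega\|_\infty$ and has the same limits at $\pm\infty$ as $g$. For $a<b$,
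\begin{equation}\label{eqn:flat}
g^\omega(a)=g^\omega(b)\quad\Longrightarrow\quad g=g^\omega(a)\ \text{ on }(a-W,b+W),
\end{equation}
because $g^\omega(b)-g^\omega(a)=\int[\Omega(b-y)-\Omega(a-y)]\,dg(y)$ and the integrand is positive on that interval.

\subsubsection{Inverses}
Let $f,g$ be interpolating. For $u,v\in(0,1)$ define their inverses by
\[
X(v)=\inf\{x:f(x)\ge v\},\qquad Y(u)=\inf\{x:g(x)\ge u\}.
\]
Almost everywhere, $g$ is the average over $u$ of the unit steps at $Y(u)$. Hence
\begin{equation}\label{eqn:layer}
g^\omega(x)=\int_0^1\Omega(x-Y(u))\,du .
\end{equation}
Suppose that $f(x)\veq\hf(P(x))$ for all $x$, where $P$ is continuous. The same relation then holds for $f(x-)$ and $f(x+)$. At $x=X(v)$ the value $v$ lies between these two limits, so
\begin{equation}\label{eqn:inv}
v\veq\hf\bigl(P(X(v))\bigr)\ \text{ for all }v\in(0,1),\qquad \hf^{-1}(v)=P(X(v))\ \text{ a.e.}
\end{equation}

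\subsection{Consequences of the Gap Condition}\label{sec:gap}

Fix a non-trivial crossing point $(u_0,v_0)$.

\begin{lemma}[Two Wells]\label{lem:wells}
We have $0<u_0<1$. The only minimizer of $\phi$ on $[0,u_0]\times[0,1]$ is $(0,0)$, and the only minimizer on $[u_0,1]\times[0,1]$ is $(1,1)$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eqn:min}, $\phi\ge\phi(u_0,v_0)>A^+$ on the segment $u=u_0$. The segment therefore misses both trivial crossing points, and each rectangle contains exactly one of them. A minimizer on either rectangle has $\phi\le A^+$, so it lies off the segment. It is then a local minimizer on $[0,1]^2$, hence a crossing point, and it is trivial by the gap condition.
\end{IEEEproof}

Call $(u,v,r)\in(0,1]^2\times(0,W)$ a \emph{barrier} if
\[
\hf(\Omega(r)u)\ge v\quad\text{and}\quad\hg(\Omega(r)v)\ge u .
\]

\begin{lemma}[Barriers]\label{lem:barrier}
There are barriers with $(u,v)$ arbitrarily close to $(1,1)$. Both EXIT functions satisfy $h(0+)=0$ and $h(1-)=1$.
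\end{lemma}
\begin{IEEEproof}
For $0<\theta<1$ let $(u,v)$ minimize $\phi(u,v)+(1-\theta)uv$ on $[u_0,1]\times[0,1]$. Then $\phi(u,v)\le A+1-\theta$, so $(u,v)\to(1,1)$ as $\theta\to1$, by Lemma~\ref{lem:wells} and compactness. For $\theta$ near $1$ the point is therefore a local minimizer on the whole square. The function being minimized is $\phi$ with $-uv$ replaced by $-\theta uv$, so \eqref{eqn:min} gives $v\veq\hf(\theta u)$ and $u\veq\hg(\theta v)$. Any $r\in(0,W)$ with $\Omega(r)>\theta$ now makes $(u,v,r)$ a barrier.

Since $\Omega(r)<1$, these barriers show that $\hf(1-)=\hg(1-)=1$. Reflection gives the limits at $0$.
\end{IEEEproof}

\subsection{The Compressed System}\label{sec:comp}

\begin{lemma}[Compressed Fixed Points]\label{lem:fixed}
There is an $R\in(0,W)$ such that, for every $\eta>0$, system \eqref{eqn:comp} has an interpolating solution with $f(-R/\eta)<\frac12<f(R/\eta)$.
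\end{lemma}
\begin{IEEEproof}
Let $\cL$ be the set of pairs of profiles $(f,g)$ such that
\begin{equation}\label{eqn:constraints}
f(r/\eta)\ge v\quad\text{and}\quad g(r/\eta)\ge u\qquad\text{for every barrier }(u,v,r),
\end{equation}
and such that $(\bar f,\bar g)$ satisfies the same for every barrier of the reflected system. The set $\cL$ contains the pair of unit steps at $0$, and it is closed under pointwise suprema and infima of non-empty families. It is therefore a complete lattice.

The right-hand sides of \eqref{eqn:comp} define an order-preserving map on pairs of profiles. If $g(r/\eta)\ge u$ for a barrier $(u,v,r)$, then $g^\omega(r/\eta+r)\ge\Omega(r)u$, so the new value of $f$ at $r/\eta$ is at least $\hf(\Omega(r)u)\ge v$. By exchange and reflection, the map sends $\cL$ into itself. Tarski's theorem gives a solution of \eqref{eqn:comp} in $\cL$.

By Lemma~\ref{lem:barrier} and its reflection, every pair in $\cL$ is interpolating. Finally, fix a barrier with $v>\frac12$ for the system and another for its reflection, and let $R$ be the larger of the two values of $r$.
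\end{IEEEproof}

We measure how much a profile $g$ varies near $x$ by
\[
D_g(x)=\int_0^\infty\omega(z)\bigl(g(x+z)-g(x-z)\bigr)\,dz .
\]

\begin{lemma}[Potential Bound]\label{lem:bound}
Every interpolating solution of \eqref{eqn:comp} satisfies, for all $x$,
\begin{equation}\label{eqn:bound}
\phi(g(x),f(x))\le A^++\min\{D_f(x),D_g(x)\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
It suffices to show that $\phi(g(x),f(x))\le D_g(x)$ for $x\le0$. Reflection then gives $\phi(g(x),f(x))-A\le D_g(x)$ for $x\ge0$, and exchange gives the same bounds with $D_f$.

Fix $x\le0$ and put $U=g(x)$, $V=f(x)$ and $K(u,v)=\Omega(X(v)-Y(u))$. For $v<V$ we have $X(v)\le x\le0$. By \eqref{eqn:inv} and \eqref{eqn:layer}, almost every such $v$ satisfies
\[
\hf^{-1}(v)=g^\omega\bigl(X(v)+\eta X(v)\bigr)\le g^\omega(X(v))=\int_0^1K\,du .
\]
Likewise $\hg^{-1}(u)\le\int_0^1(1-K)\,dv$ for almost every $u<U$. We integrate these two bounds and add them. The contributions of the rectangle $[0,U]\times[0,V]$ sum to $UV$, which leaves
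\[
\phi(U,V)\le\int_U^1\!\!\int_0^VK\,dv\,du+\int_0^U\!\!\int_V^1(1-K)\,dv\,du .
\]
In the first integral $X(v)\le x\le Y(u)$, and in the second $Y(u)\le x\le X(v)$. Both integrands are thus at most $\Omega(-|x-Y(u)|)$, and
\[
\phi(U,V)\le\int_0^1\!\!\int_{|x-Y(u)|}^\infty\omega(z)\,dz\,du\le D_g(x).
\]
The last step is Fubini's theorem, since $|x-Y(u)|<z$ forces $g(x-z)\le u\le g(x+z)$.
\end{IEEEproof}

\subsection{Passage to the Limit}\label{sec:limit}

Let $(f_n,g_n)$ be given by Lemma~\ref{lem:fixed} with $\eta=1/n$. Put $x_n=\inf\{x:f_n(x)\ge\frac12\}$ and $c_n=x_n/n\in[-R,R]$. The translates $F_n(x)=f_n(x+x_n)$ and $G_n(x)=g_n(x+x_n)$ satisfy
\begin{equation}\label{eqn:approx}
\begin{aligned}
F_n(x)&=\hf(P_n(x)),&\quad\text{where }P_n(x)&=G_n^\omega(x+c_n+x/n),\\
G_n(x)&=\hg(Q_n(x)),&\quad\text{where }Q_n(x)&=F_n^\omega(x+c_n+x/n).
\end{aligned}
\end{equation}
By Helly's theorem we can restrict $n$, from now on, to a subsequence along which $F_n\to F$ and $G_n\to G$ everywhere and $c_n\to c$. Note that $|c|\le R<W$. Dominated convergence and the Lipschitz bound give
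\[
P_n(x)\to P(x):=G^\omega(x+c),\qquad Q_n(x)\to Q(x):=F^\omega(x+c).
\]
Hence, for all $x$,
\begin{equation}\label{eqn:consistent}
F(x)\veq\hf(P(x)),\qquad G(x)\veq\hg(Q(x)).
\end{equation}
Inequality \eqref{eqn:bound} is preserved by translation and by pointwise limits, so it holds for $(F,G)$.

\begin{lemma}[End Points]\label{lem:ends}
The profiles $F$ and $G$ are interpolating.
\end{lemma}
\begin{IEEEproof}
By \eqref{eqn:consistent}, the limits of $(G(x),F(x))$ as $x\to\pm\infty$ are crossing points. Since $D_F(x)\to0$ at both ends, \eqref{eqn:bound} shows that $\phi\le A^+$ at these points, so they are trivial. The normalization $F(-1)\le\frac12\le F(1)$ makes the left one $(0,0)$ and the right one $(1,1)$.
\end{IEEEproof}

\subsection{Flat Points and the Translation Rate}\label{sec:speed}

Theorem~\ref{thm:main} is invariant under reflection, so we assume from here on that $A\ge0$. We call $x$ a \emph{flat point} of $P$ if $P$ is constant near $x$ with a value in $(0,1)$, and similarly for $Q$.

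\begin{lemma}[Flat Points]\label{lem:flat}
Let $x$ be a flat point of $P$, and let $U=P(x)$. Then $W<\infty$, and $G=U$ on a neighborhood of $[x+c-W,x+c+W]$. Moreover $U<u_0$, $A>0$, and no crossing point has first coordinate $U$.
\end{lemma}
\begin{IEEEproof}
The first two claims follow from \eqref{eqn:flat}, as $G$ is not constant. Thus $D_G(x+c)=0$, and \eqref{eqn:bound} gives $\min_v\phi(U,v)\le A$. Since $0<U<1$, Lemma~\ref{lem:wells} yields first $U<u_0$ and then $0<\min_v\phi(U,v)\le A$. A crossing point $(U,v)$ would be non-trivial and, by \eqref{eqn:min}, would attain this minimum. The gap condition excludes that.
\end{IEEEproof}

\begin{lemma}[Translation Rate]\label{lem:speed}
We have $\sgn c=\sgn A$ and $A\le2|c|\,\|\omega\|_\infty$.
\end{lemma}
\begin{IEEEproof}
Let $X,Y$ be the inverses of $F,G$. By \eqref{eqn:consistent}, \eqref{eqn:inv} and \eqref{eqn:layer},
\begin{align*}
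\int_0^1\hf^{-1}&=\int_0^1G^\omega(X(v)+c)\,dv,\\
\int_0^1\hg^{-1}&=\int_0^1\!\!\int_0^1\Omega(Y(u)+c-X(v))\,dv\,du=1-\int_0^1G^\omega(X(v)-c)\,dv .
\end{align*}
Therefore
\[
A=\int_0^1\bigl[G^\omega(X(v)+c)-G^\omega(X(v)-c)\bigr]\,dv .
\]
This gives the inequality, and it shows that $A>0$ implies $c>0$.

Suppose that $A=0$ and $c\ne0$. The integrand does not change sign, so it vanishes for some $v\in(0,1)$. Then $G^\omega$ is constant between $X(v)-c$ and $X(v)+c$. Its value there is $P(X(v))$, which lies in $(0,1)$ by \eqref{eqn:inv} and Lemma~\ref{lem:barrier}. So $P$ has a flat point, and Lemma~\ref{lem:flat} gives the contradiction $A>0$.
\end{IEEEproof}

\subsection{Existence of Exact Wave Solutions}\label{sec:exact}

For continuous EXIT functions, \eqref{eqn:consistent} is already \eqref{eqn:wave}. In general, $P$ might rest on a jump of $\hf$ over a whole interval. The last lemma shows that $P_n$ then rests on it too.

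\begin{lemma}[Exact Convergence at Flat Points]\label{lem:exact}
If $x$ is a flat point of $P$, then $P_n(x)=P(x)$ for all large $n$. The same holds for $Q$.
\end{lemma}
\begin{IEEEproof}
Call a flat point of $P$ or $Q$ \emph{bad} if the claim fails there, and suppose that there is one. By Lemmas~\ref{lem:flat} and~\ref{lem:speed} we have $0<c<W<\infty$. Flat points of $P$ satisfy $P(x)<u_0<1$, and those of $Q$ satisfy $Q(x)<v_0<1$, so the set of flat points is bounded above. We can therefore choose a bad point $x$ such that no bad point of either kind exceeds $x+W$. By exchange, assume that $x$ is bad for $P$.

Let $U=P(x)$. For a small $\delta>0$, we have $G=U$ on and between the two intervals
\[
I_-=(x+c-W-\delta,\ x+c-W),\qquad I_+=(x+c+W,\ x+c+W+\delta).
\]
We claim that each of them contains a point $y$ with $G_n(y)=U$ for all large $n$. Let $I$ be one of the two. By \eqref{eqn:consistent}, $U\veq\hg(v)$ for every $v\in Q(I)$. There are three cases.
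\begin{itemize}
\item[A.] \emph{$Q$ is not constant on $I$.} Then $Q(I)$ is an interval with non-empty interior, and $\hg=U$ on that interior. Choose $y\in I$ with $Q(y)$ in the interior. Since $Q_n(y)\to Q(y)$, we get $G_n(y)=\hg(Q_n(y))=U$ for large $n$.
\item[B.] \emph{$I=I_+$ and $Q$ equals a constant $V$ on $I$.} By Lemma~\ref{lem:barrier}, $0<V<1$. Any $y\in I$ is then a flat point of $Q$ beyond $x+W$, so it is not bad. Hence $G_n(y)=\hg(V)$ for large $n$, and this constant must equal the limit $G(y)=U$.
\item[C.] \emph{$I=I_-$ and $Q$ equals a constant $V$ on $I$.} By \eqref{eqn:flat}, $F=V$ on $(x+2c-2W,\,x+2c)$. This interval contains $x$, because $0<c<W$. So $V=F(x)\veq\hf(U)$, and $(U,V)$ is a crossing point. By Lemma~\ref{lem:flat}, this case does not occur.
\end{itemize}
This proves the claim. Call the two points $y_-$ and $y_+$. For large $n$, monotonicity gives $G_n=U$ on $[y_-,y_+]$, and this interval contains all points within distance $W$ of $x+c_n+x/n$. Thus $P_n(x)=U$ for large $n$, so $x$ is not bad after all.
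\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Suppose that $F(x)\ne\hf(P(x))$. By \eqref{eqn:consistent}, $P(x)$ is one of the countably many jump points of $\hf$, and these lie in $(0,1)$ by Lemma~\ref{lem:barrier}. By \eqref{eqn:approx} and Lemma~\ref{lem:exact}, $x$ is not a flat point of $P$. So $x$ is an end point of the level set of $P$ at that jump point. It follows that the first equation of \eqref{eqn:wave} holds outside a countable set, and by exchange so does the second.

Now put
\[
s=2c,\qquad \cF(x)=\hf\bigl(G^\omega(x+c)\bigr),\qquad \cG(x)=\hg\bigl(F^\omega(x)\bigr).
\]
These profiles agree with $F(x)$ and $G(x-c)$ outside a countable set. They are therefore interpolating, with $\cF^\omega(x)=F^\omega(x)$ and $\cG^\omega(x)=G^\omega(x-c)$. Hence, for every $x$,
\[
\cG(x)=\hg\bigl(\cF^\omega(x)\bigr),\qquad \cF(x-s)=\hf\bigl(\cG^\omega(x)\bigr).
\]
Replacing $x$ by $x-st$ gives \eqref{eqn:DE}. Lemma~\ref{lem:speed} gives the two statements about $s$.
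\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{FeZ99}
A.~Jim\'enez Felstr\"om and K.~S. Zigangirov, ``Time-varying periodic convolutional codes with low-density parity-check matrix,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~6, pp.~2181--2191, 1999.

\bibitem{KRU11}
S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2, pp.~803--834, 2011.

\bibitem{KRU13}
S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Spatially coupled ensembles universally achieve capacity under belief propagation,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~12, pp.~7761--7813, 2013.

\bibitem{KRU15}
S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Wave-like solutions of general 1-D spatially coupled systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~8, pp.~4117--4157, 2015. Numbering refers to arXiv:1208.5273.

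\bibitem{DJM13}
D.~L. Donoho, A.~Javanmard, and A.~Montanari, ``Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp.~7434--7464, 2013.

\bibitem{YJNP14}
A.~Yedla, Y.-Y. Jian, P.~S. Nguyen, and H.~D. Pfister, ``A simple proof of Maxwell saturation for coupled scalar recursions,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, pp.~6943--6965, 2014.

\bibitem{EM17}
R.~El-Khatib and N.~Macris, ``The velocity of the propagating wave for spatially coupled systems with applications to LDPC codes,'' arXiv:1701.04318, 2017.

\bibitem{EMRU19}
R.~El-Khatib, N.~Macris, T.~Richardson, and R.~Urbanke, ``Displacement convexity in spatially coupled scalar recursions,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, pp.~604--621, 2019.

\bibitem{Yag09}
H.~Yagisita, ``Existence of traveling wave solutions for a nonlocal bistable equation: An abstract approach,'' \emph{Publ. Res. Inst. Math. Sci.}, vol.~45, no.~4, pp.~955--979, 2009.

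\bibitem{FZ15}
J.~Fang and X.-Q. Zhao, ``Bistable traveling waves for monotone semiflows with applications,'' \emph{J. Eur. Math. Soc.}, vol.~17, no.~9, pp.~2243--2288, 2015.

\bibitem{Tar55}
A.~Tarski, ``A lattice-theoretical fixpoint theorem and its applications,'' \emph{Pacific J. Math.}, vol.~5, no.~2, pp.~285--309, 1955.

\end{thebibliography}

\end{document}
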